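# Unbounded breakdown of the Wiedemann-Franz law in the kinetic theory of a unitary Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact constraints on heat and particle transport between two reservoirs of normal unitary Fermi gas, using the linearized Boltzmann equation with its full collision integral. For a hard-wall contact of any shape and at any mean free path, the Lorenz number $L$ and Seebeck coefficient $\alpha_c$ obey $[L+(\alpha_c-s)^2]^2\le\Lambda L$. Here $s$ is the entropy per particle, and $\Lambda$ follows from two classical hydrodynamic problems. A hyperboloidal contact of length $a$ has $L\le 3\ell^2/2a^2$ whatever its width, where $\ell$ is a collision length fixed by the viscosity and thermal conductivity. The constant is optimal, and a similar sharp law holds for a channel made of Gaussian beams. The Lorenz number can therefore be made arbitrarily small at finite Seebeck coefficient, without superfluidity. We also show that, within kinetic theory, enlarging a contact never lowers $L$ faster than the inverse square of its size.

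---

The Lorenz number $L=G_T/TG$ compares the thermal and particle conductances of a contact. For degenerate independent fermions it equals $\pi^2/3$ (we set $k_B=1$). Husmann *et al.* measured a value about ten times smaller for a unitary Fermi gas at a quantum point contact [1]. The suppression survived a widening of the contact, while the Seebeck coefficient stayed near its non-interacting value, giving a figure of merit $ZT=14(8)$. Later experiments found a strong violation at unitarity over a broad range of parameters [2,3]. Microscopic treatments of these experiments have focused on pairing, through pair tunneling, Andreev processes or collective modes [4–7].

Collisions offer another route, since they relax a heat current but conserve momentum [8,9]. Hydrodynamics gives the thermoelectric coefficients of smooth wires and other simple geometries [10,11], and predicts conductances above the ballistic value [12,13]. Such formulas assume a short mean free path and carry no error bound, whereas atomic channels are often narrower than the mean free path. Beyond that limit, Lucas and Hartnoll obtained a variational upper bound on the resistivity of inhomogeneous fluids [14]. To our knowledge, no joint bound on $L$ and $\alpha_c$ valid across the ballistic-hydrodynamic crossover has been given.

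In this paper we prove such a bound and show that it is attained asymptotically. It replaces a suppression by one order of magnitude with a law that has no floor and contains no fitted parameter. All results are statements about the Boltzmann equation, which is controlled for the unitary gas at small fugacity. We do not model the superfluid single-mode contact of Ref. [1].

## System

We consider a spin-balanced gas at temperature $T$ and chemical potential $\mu=qT$, with Fermi distribution $f_0(\varepsilon)$. Writing $f=f_0-f_0'\phi$, the stationary kinetic equation is $(D+C)\phi=0$. Here $D$ is the derivative along single-particle trajectories and $C$ is the linearized collision operator (Materials and Methods). We use

$$\langle A\rangle=2\int\frac{d^3p}{h^3}\,(-f_0')A,\qquad(\phi,\psi)=\int d^3r\,\langle\phi\psi\rangle .$$

The density $n$, shear viscosity $\eta$ and thermal conductivity $\kappa$ of this kinetic equation define a length of the order of the mean free path,

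$$\ell=\sqrt{\eta\kappa/n^2T}.$$

Two kinds of contact are treated, with transport along $y$.

A *hard-wall contact* is a smooth domain with specularly reflecting walls. Outside a bounded region it splits into two infinite reservoirs.

An *optical contact* is the semiclassical limit of the adiabatic channel of Ref. [1], without gate beam or longitudinal trap. Its transverse frequencies are $\omega_i(y)=\omega_i(0)e^{-y^2/w_i^2}$ for $i=x,z$, and we set $w^{-2}=w_x^{-2}+w_z^{-2}$. The transverse oscillation phases are averaged out, as is appropriate for tight, incommensurate confinement.

## Dynamics

Let $\chi(\mathbf r)$ be smooth and, outside a bounded region, equal to $1/2$ on the left and $-1/2$ on the right. The biases enter through

$$\Phi=\chi\,[\Delta\mu+(\varepsilon-\mu)\Delta T/T].$$

If they are switched on at a rate $\lambda>0$, the response $\psi=\phi-\Phi$ solves

$$(\lambda+D+C)\psi=j,\qquad j=-D\Phi. \tag{1}$$

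The particle and entropy currents are

$$I_N=-\int\nabla\chi\cdot\langle\mathbf v\psi\rangle,\qquad I_S=-\frac1T\int\nabla\chi\cdot\langle\mathbf v(\varepsilon-\mu)\psi\rangle .$$

In terms of the transport coefficients of Ref. [1], the dissipated power is

$$\mathcal P=\Delta\mu\,I_N+\Delta T\,I_S=(j,\psi)=G\left[(\Delta\mu+\alpha_c\Delta T)^2+L\,\Delta T^2\right]. \tag{2}$$

By dc coefficients we mean the limits along any sequence $\lambda\to0$. Our statements hold for all such limits.

For a hard-wall contact we introduce the Fourier conductance and the Stokes resistance,

$$G_F=\kappa\inf_\theta\int|\nabla\theta|^2,\qquad R_S=\frac{2\eta}{n^2}\inf_{\mathbf u}\int|\mathsf S|^2,\qquad \mathsf S_{ik}=\tfrac12(\partial_iu_k+\partial_ku_i).$$

The profile $\theta$ is smooth and equals $\chi$ outside a bounded region. The flow $\mathbf u$ is smooth, incompressible and tangent to the walls. It carries unit flux, and both $\mathbf u$ and $\nabla\mathbf u$ are square integrable. We assume that $R_S$ is finite.

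**Result 1.** *At every mean free path, $G\ge1/R_S$, $G_T\le G_F$, and*

$$\boxed{\;\left[L+(\alpha_c-s)^2\right]^2\le\Lambda L,\qquad\Lambda=\frac{G_FR_S}{T}.\;} \tag{3}$$

Equation (3) confines the point $(\alpha_c,\sqrt L)$ to a disc of diameter $\sqrt\Lambda$ that touches the axis $L=0$ at $\alpha_c=s$. In particular $L\le\Lambda$. Hydrodynamics thus bounds the Lorenz number even where it fails as an approximation.

This also controls the lifetime of the non-equilibrium steady state seen in Ref. [1]. The two eigenvalues of the relaxation matrix given there have product $L/l$, where $l$ is the thermodynamic Lorenz number of the reservoirs. The larger eigenvalue is at least 1. The slow and fast relaxation times therefore obey $\tau_-/\tau_+\ge l/\Lambda$.

## Transport coefficients

### Lorenz number

We first take a wall of revolution of radius $R(y)=b\sqrt{1+y^2/a^2}$, and set $c=\sqrt{a^2+b^2}$.

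**Result 2.** *For all $a$, $b$ and $\ell$,*

$$G\ge\frac{2n^2a^2b^2}{\eta(c+2a)},\qquad G_T\le2\kappa(c-a),\qquad L\le\Lambda\le\frac{c+2a}{c+a}\,\frac{\ell^2}{a^2}\le\frac32\,\frac{\ell^2}{a^2}. \tag{4}$$

The last bound does not involve the width $b$. To show that it is optimal, we consider a general wall $R(y)=b\,r(y/a)$ with conical ends. By this we mean that $r$ is smooth and positive, $r(x)\asymp1+|x|$, and $r^{(k)}=O((1+|x|)^{1-k})$.

**Result 3.** *At fixed $\mu$, $T$ and $r$, as $\ell/a\to0$ and $b/a\to0$,*

$$L=12\,\frac{\ell^2}{a^2}\,\frac{\int[(1/r)']^2dx}{\int(1/r)^2dx}\,[1+o(1)]. \tag{5}$$

*No condition is placed on $b/\ell$.*

The Lorenz number is thus a Rayleigh quotient of the inverse radius, even for a contact much narrower than the mean free path. For $r=\sqrt{1+x^2}$ the quotient is $1/8$, which reproduces the constant $3/2$ in Eq. (4).

For the optical contact, $s$ denotes the entropy per particle of a slice of the channel, which is independent of $y$.

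**Result 4.** *The optical contact obeys Eq. (3) with*

$$\Lambda=2\ell_1^2/w^2, \tag{6}$$

*and $L/\Lambda\to1$ as $w\to\infty$ at fixed $w_x/w_z$. The length $\ell_1$, defined in Eq. (S6), is finite and depends only on $\mu$, $T$ and $w_x/w_z$. Neither $L$ nor $\alpha_c$ depends on $\omega_x(0)$ or $\omega_z(0)$.*

No other design improves on the exponent in these laws.

**Result 5.** *Magnify by a factor $\gamma$, at fixed $\mu$ and $T$, any contact defined by specular walls or by a potential bounded below, for which $(j,j)<\infty$. Then $\gamma^2L$ is a nondecreasing function of $\gamma$.*

This holds for each $\lambda$, and hence for dc limits taken along a common sequence.

### Seebeck coefficient

The disc (3) has radius $\sqrt\Lambda/2$, so

$$|\alpha_c-s|\le\tfrac12\sqrt\Lambda. \tag{7}$$

In the non-degenerate limit, $s=5/2-q$ for hard walls and $s=7/2-q$ for the optical contact. Without collisions, the hyperboloid and the optical contact have transmissions proportional to $\varepsilon$ and $\varepsilon^2$. Their Landauer coefficients are then $(\alpha_c,L)=(2-q,\,2)$ and $(3-q,\,3)$. In a long contact, collisions therefore shift $\alpha_c$ by only $1/2$ while sending $L$ to zero.

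For $\Lambda<4s^2$, the largest polar angle reached on the disc is $2\arctan(\sqrt\Lambda/2s)$. Since $ZT$ is the squared cotangent of the polar angle,

$$ZT=\frac{\alpha_c^2}{L}\ge\frac{(s^2-\Lambda/4)^2}{s^2\Lambda}\ge\frac{s^2}{\Lambda}-\frac12. \tag{8}$$

The figure of merit thus grows at least as the square of the contact length.

## Discussion

For an estimate we use the lowest-order Chapman-Enskog values at small fugacity [15,16],

$$\eta=\frac{15(mT)^{3/2}}{32\sqrt\pi\,\hbar^2},\qquad\kappa=\frac{15\eta}{4m}.$$

They give $\ell\approx1.61\,\lambda_Te^{-q}$, where $\lambda_T$ is the thermal wavelength. For $^6$Li at 184 nK and fugacity $0.2$, this is $\ell\approx13\ \mu$m. A hyperboloid with $a=100\ \mu$m then has $L\lesssim0.03$ and $ZT\gtrsim600$, at any width large compared with $\lambda_T=1.7\ \mu$m. This is two orders of magnitude below the Wiedemann-Franz value. These numbers are leading-order predictions, while Eqs. (3)–(8) involve the exact coefficients of the kinetic equation.

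A small Lorenz number, its insensitivity to the width, and a Seebeck coefficient near the non-interacting value can thus all occur in a normal gas. Taken together, they do not by themselves establish a role for pairing. The collisional mechanism can be tested by varying the length, since $a^2L$ must rise to a plateau as a hard-wall contact is magnified.

Results 1–4 rely on a uniform entropy per particle along the channel. A gate beam or a sizeable zero-point energy spoils this uniformity and adds the thermal contribution to the resistance identified in Ref. [10]. Both are present in Ref. [1], together with superfluid regions. A quantitative theory of that experiment remains open.

## Materials and Methods

### Collision operator

At unitarity, $|\mathbf v-\mathbf v_1|\,d\sigma/d\Omega=4\hbar^2/(m^2|\mathbf v-\mathbf v_1|)$. For spin-symmetric perturbations,

$$\langle\phi\,C\phi\rangle\propto\int\frac{d^3v\,d^3v_1\,d\Omega}{|\mathbf v-\mathbf v_1|}\,f_0f_{0,1}(1-f_{0,2})(1-f_{0,3})\,(\phi+\phi_1-\phi_2-\phi_3)^2,$$

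where 2 and 3 label the outgoing atoms. The operator $C$ is symmetric and nonnegative, and it commutes with rotations and velocity reversal. It is bounded, because $\int d^3v_1\,f_{0,1}/|\mathbf v-\mathbf v_1|$ is bounded. Its kernel consists of the collision invariants $1$, $\mathbf v$ and $\varepsilon$.

We define the local forms

$$|\phi|_+^2=\langle\phi\,C\phi\rangle,\qquad|g|_-^2=\sup_{\lambda>0}\langle g\,(C+\lambda)^{-1}g\rangle=\sup_\phi\frac{\langle g\phi\rangle^2}{|\phi|_+^2},$$

and write $\|\cdot\|_\pm^2$ for their integrals over space. The exact Chapman-Enskog coefficients are

$$\eta=|mv_xv_y|_-^2,\qquad\kappa=|v_y(\varepsilon-\mu-Ts)|_-^2/T .$$

By isotropy, $|m\,\mathsf S_{ik}v_iv_k|_-^2=2\eta|\mathsf S|^2$ for any traceless symmetric $\mathsf S$. Integration by parts gives

$$\langle mv_iv_k\rangle=n\,\delta_{ik},\qquad\langle mv_iv_k(\varepsilon-\mu)\rangle=nTs\,\delta_{ik}. \tag{9}$$

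We need one coercivity estimate, Theorem 1.1 of Mouhot [17]. For a classical gas with the isotropic kernel $|\mathbf v-\mathbf v_1|^{-1}$, it states that the collision form dominates the squared distance from $\phi$ to the invariants, with Maxwellian weight multiplied by $(1+v^2)^{-1/2}$. At fixed $q$, the functions $f_0$ and $-f_0'$ lie between two positive multiples of a Maxwellian, and $1-f_0\ge(1+e^q)^{-1}$. The estimate therefore carries over to fermions:

$$|\phi|_+^2\ge K\inf_{\iota}\left\langle(1+\varepsilon/T)^{-1/2}(\phi-\iota)^2\right\rangle, \tag{10}$$

where $K>0$ and $\iota$ runs over the invariants. By the Cauchy-Schwarz inequality, **$|g|_-$ is finite for every $g$ of polynomial growth that is orthogonal to the invariants.**

### Variational principles

The splitting by velocity parity used here is standard in kinetic theory [14,18]. The resulting bounds are analogs of the Dirichlet and Thomson principles for non-reversible diffusions [19].

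The collisionless flow is defined almost everywhere and preserves energy and phase-space volume. Its generator $D$ is therefore skew-adjoint, and it reverses velocity parity. A $C^1$ function belongs to its domain if it is invariant under reflection at the walls and if both it and its derivative along trajectories are square integrable.

Put $A=C+\lambda$. Then $A+D$ is invertible. Velocity reversal maps it to its adjoint and maps $j$ to $-j$, which gives the Onsager symmetry used in Eq. (2). The even and odd parts of $\psi=e_*+o_*$ satisfy

$$Ae_*+Do_*=0,\qquad Ao_*+De_*=j.$$

It follows that $\mathcal P=(e_*,Ae_*)+(o_*,Ao_*)$, which is positive for any nonzero bias.

Let $\mathcal Q(g)=(g,Ag)+(Dg,A^{-1}Dg)\ge0$. For any even $e$ and odd $o$ in the domain of $D$,

$$\begin{aligned}(e,Ae)+\big(j-De,\,A^{-1}(j-De)\big)&=\mathcal P+\mathcal Q(e-e_*),\\ 2(j,o)-\mathcal Q(o)&=\mathcal P-\mathcal Q(o-o_*).\end{aligned} \tag{11}$$

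Indeed, on expanding about $e_*$ and $o_*$, the linear terms vanish by the two equations above. Setting $F=\Phi+e$ and using $C\Phi=0$, we obtain

$$2(j,o)-\|o\|_+^2-\|Do\|_-^2\ \le\ \mathcal P\ \le\ \|F\|_+^2+\|DF\|_-^2. \tag{12}$$

Here we have omitted the terms $\lambda(o,o)$ and $\lambda(e,e)$, which vanish as $\lambda\to0$ for fixed trial functions.

## SI Appendix

### I. Proof of Result 1

Write $\delta=\alpha_c-s$. First impose $\Delta\mu=-s\Delta T$ and take

$$F=\theta(\mathbf r)\,(\varepsilon-\mu-Ts)\,\Delta T/T .$$

This function is even, specular and locally a collision invariant. Its derivative $DF=(\Delta T/T)(\varepsilon-\mu-Ts)\,\mathbf v\cdot\nabla\theta$ has $\|DF\|_-^2=(\kappa\Delta T^2/T)\int|\nabla\theta|^2$. Equations (2) and (12) give

$$G\,(L+\delta^2)\le G_F/T. \tag{S1}$$

Next, for arbitrary biases, take $o=(Im/n)\,\mathbf v\cdot\mathbf u$ with $I$ a constant. It is specular because $\mathbf u$ is tangent to the walls, and $\|o\|_+=0$. By Eq. (9), $(j,o)=I(\Delta\mu+s\Delta T)$. Since $\mathsf S$ is traceless, $\|Do\|_-^2=(2\eta I^2/n^2)\int|\mathsf S|^2$. Optimizing over $I$ and $\mathbf u$ yields

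$$(\Delta\mu+s\Delta T)^2\le R_S\,\mathcal P. \tag{S2}$$

Equation (S1) implies $G_T\le G_F$, and Eq. (S2) at $\Delta T=0$ implies $G\ge1/R_S$.

Now choose biases proportional to $\Delta T=-\delta$ and $\Delta\mu+\alpha_c\Delta T=L$. Then $\Delta\mu+s\Delta T=L+\delta^2$ and $\mathcal P=GL(L+\delta^2)$, so

$$(L+\delta^2)^2\le R_S\,L\,G(L+\delta^2)\le\Lambda L.$$

At $\lambda>0$, where all coefficients are finite, the same steps hold with $G_F$ and $R_S$ increased by amounts that vanish with $\lambda$. The pairs $(\alpha_c,L)$ therefore stay bounded as $\lambda\to0$, and every limit obeys Eq. (3). ∎

### II. Hyperboloidal contact

Let $\rho$ be the distance from the axis. We use oblate spheroidal coordinates,

$$\rho=c\sqrt{(1+\zeta^2)(1-\xi^2)},\qquad y=c\,\zeta\xi,$$

with $\zeta\in\mathbb R$ and $\xi_0\le\xi\le1$. The wall is at $\xi_0=a/c$. The function $\theta=-\pi^{-1}\arctan\zeta$ is harmonic, has zero normal derivative on the wall, and satisfies

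$$|\nabla\theta|^2=\frac{1}{\pi^2c^2(1+\zeta^2)(\zeta^2+\xi^2)}.$$

With the volume element $2\pi c^3(\zeta^2+\xi^2)\,d\zeta\,d\xi$, we find $\int|\nabla\theta|^2=2(c-a)$. Since $\theta-\chi=O(1/|\mathbf r|)$, cutting off this difference at a large radius changes the integral by a vanishing amount. Hence $G_F\le2\kappa(c-a)$.

The flow $\mathbf u=-\nabla\theta/[2(c-a)]$ is admissible. The identity $\nabla^2|\nabla\theta|^2=2|\nabla\nabla\theta|^2$ turns its dissipation into a wall integral:

$$\int|\nabla\nabla\theta|^2=\frac12\oint\partial_n|\nabla\theta|^2=\frac{2\xi_0(1-\xi_0^2)}{\pi c}\int\frac{d\zeta}{(1+\zeta^2)(\zeta^2+\xi_0^2)^2}.$$

The last integral equals $\pi(1+2\xi_0)/[2\xi_0^3(1+\xi_0)^2]$. Therefore

$$\int|\nabla\nabla\theta|^2=\frac{(c-a)(c+2a)}{a^2(c+a)},\qquad R_S\le\frac{\eta(c+2a)}{2n^2a^2b^2}.$$

Result 1 now gives Eq. (4). ∎

### III. Slender contacts

Set $t=b/a\le1$, $A_0=\int r^{-2}dx$ and $A_1=\int r'^2r^{-4}dx$, and let $\chi$ depend on $y$ only. The $O(\cdot)$ terms below are uniform in $t$. They may depend on $r$, $\mu$, $T$ and the trial functions $g_o$ and $g_e$.

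**Upper bound on $L$.** The choice $\theta'(y)\propto R^{-2}$, cut off as in Sec. II, gives $G_F\le\kappa\pi b^2/(aA_0)$. For the flow we take

$$u_y=U(y)=\frac1{\pi R^2},\qquad u_\rho=-\frac{\rho\,U'}2 .$$

It is incompressible and tangent to the wall, with $2|\mathsf S|^2=3U'^2+\rho^2U''^2/4$. Thus

$$\int|\mathbf u|^2=\frac{aA_0}{\pi b^2}[1+O(t^2)],\qquad2\int|\mathsf S|^2=\frac{12A_1}{\pi b^2a}[1+O(t^2)].$$

Result 1 gives $L\le12\,(\ell^2A_1/a^2A_0)\,[1+O(t^2)]$.

**Lower bound on $G_T$.** Take $o=I\,g_o(|\mathbf v|)\,\mathbf v\cdot\mathbf u$ with the same flow, normalized by

$$\langle g_ov_y^2\rangle=0,\qquad\langle g_ov_y^2(\varepsilon-\mu)\rangle=T.$$

Then $(j,o)=I\Delta T$ for every $\Delta\mu$.

By the definition of $\kappa$, the infimum of $K_o=|g_ov_y|_+^2$ is $T/\kappa$. The first condition costs nothing, since it is met by adding a multiple of the momentum. Because $C$ is bounded, the infimum is approached with $g_o$ equal to a constant plus a smooth function of compact support.

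The function $Do=Ig_o\mathsf S_{ik}v_iv_k$ is orthogonal to the invariants. By Eq. (10), $\|Do\|_-^2\le\text{const}\times I^2\int|\mathsf S|^2$. We optimize Eq. (12) over $I$ and use $\min_{\Delta\mu}\mathcal P=G_T\Delta T^2/T$ to get

$$\frac{T}{G_T}\le\frac{aA_0}{\pi b^2}\left[K_o+O(t^2)+O(a^{-2})\right]. \tag{S3}$$

**Upper bound on $G$.** At $\Delta T=0$ we construct a stress field in mechanical equilibrium. Define $P(y)$ and $B(y)$ by

$$P'=-\frac{n\Delta\mu\,r'^2}{aA_1r^4},\qquad P(\mp\infty)=\pm\frac{n\Delta\mu}2,\qquad B=-\frac{n\Delta\mu\,r'}{2A_1r^3},$$

so that $R'B=RP'/2$. With $d=(1-R'^2)B+(\rho^2-R^2)P''/4$, let the nonzero components of the symmetric tensor $\Pi$ be

$$\Pi_{yy}=P,\qquad\Pi_{y\rho}=-\rho P'/2,\qquad\Pi_{\rho\rho}=\Pi_{\varphi\varphi}=P+d .$$

Direct differentiation gives $\nabla\cdot\Pi=0$. The tangential traction on the wall is proportional to $R'd+(1-R'^2)\Pi_{y\rho}$, which vanishes at $\rho=R$.

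The traceless part $\sigma$ of $\Pi$ has $|\sigma|^2=\frac23d^2+\frac12\rho^2P'^2$. Therefore

$$\int|\sigma|^2=\frac{\pi b^2a\,n^2\Delta\mu^2}{6A_1}[1+O(t^2)],\qquad\int|\nabla\sigma|^2=O(a^{-2})\int|\sigma|^2 .$$

We now take

$$F=\frac{\operatorname{tr}\Pi}{3n}+g_e(|\mathbf v|)\,\sigma_{ik}v_iv_k,\qquad\langle m\,g_ev_x^2v_y^2\rangle=\tfrac12,$$

with $g_e$ smooth and compactly supported. This function is specular because the tangential traction vanishes. The difference $F-\Phi$ decays as $|y|^{-3}$ and is square integrable. We have $|F|_+^2=K_e|\sigma|^2$, and the definition of $\eta$ gives $\inf K_e=1/2\eta$.

The odd function $DF$ satisfies $\langle m\mathbf v\,DF\rangle=\nabla\cdot\Pi=0$, so it is orthogonal to all invariants. It is linear in $\nabla\sigma$, since $\nabla\operatorname{tr}\Pi=-3\nabla\cdot\sigma$. By Eq. (10), $\|DF\|_-^2\le\text{const}\times\int|\nabla\sigma|^2$. Hence

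$$G\le\frac{\pi b^2a\,n^2}{6A_1}\left[K_e+O(t^2)+O(a^{-2})\right]. \tag{S4}$$

Equations (S3) and (S4) give $\liminf a^2L\ge6A_1/(n^2A_0K_oK_e)$. Letting $K_o\to T/\kappa$ and $K_e\to1/2\eta$ turns the right side into $12\ell^2A_1/A_0$. This matches the upper bound and proves Eq. (5). ∎

### IV. Optical contact

**Model.** The variables are $y$, $p=mv$ and the transverse energies $E_x$ and $E_z$, with $\varepsilon=p^2/2m+E_x+E_z$. Parity now refers to $p\to-p$. Conservation of $E_i/\omega_i$ between collisions gives

$$D=v\,\partial_y-\frac{2y}{w^2}\,Y,\qquad Y=\sum_{i=x,z}\frac{w^2}{w_i^2}\,E_i\,(v\,\partial_{E_i}-\partial_p).$$

The collision form is the three-dimensional one, integrated over the cross-section and restricted to functions of $(p,E_x,E_z)$.

Rescaling each transverse coordinate by its frequency shows that the frequencies enter this form, and the inner product, only through the line density

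$$N(y)\propto\frac1{\omega_x\omega_z}\propto e^{y^2/w^2}.$$

The central frequencies therefore drop out of $L$ and $\alpha_c$. In this section $\langle\cdot\rangle$ and $|\cdot|_\pm$ are taken per particle, so that they are independent of $y$. Space integrals then carry the weight $N\,dy$.

We have $Y\varepsilon=0$, and integration by parts gives

$$\langle pv\rangle=1,\qquad\langle pv(\varepsilon-\mu)\rangle=Ts,\qquad\langle\phi\,(v+Y)g\rangle=-\langle g\,Y\phi\rangle. \tag{S5}$$

In particular, for odd $g$ the function $(v+Y)g$ is orthogonal to the invariants $1$, $p$ and $\varepsilon$. With $\varpi=(v+Y)p$, we define

$$\eta_1=|\varpi|_-^2,\qquad\kappa_1=|v(\varepsilon-\mu-Ts)|_-^2/T,\qquad\ell_1^2=\eta_1\kappa_1/T. \tag{S6}$$

**Finiteness.** The dilute wings of the channel require an extension of Eq. (10). Call the core the set of transverse positions $X$ at which both potential energies $V_x$ and $V_z$ are below $T$. At such a position, let $\|\cdot\|_X$ be the $L^2$ norm with measure

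$$\frac{(1+\varepsilon/T)^{-1/2}\,e^{-\varepsilon/T}}{\sqrt{(E_x-V_x)(E_z-V_z)}}\;dp\,dE_x\,dE_z,\qquad E_i>V_i .$$

By Eq. (10), the collision form at $X$ dominates $\|\phi-\iota_X\|_X^2$ for some invariant $\iota_X$, uniformly over the core. Since $\phi$ is even in $v_x$ and $v_z$, we may take $\iota_X$ in the span of $1$, $p$ and $\varepsilon$.

Every $\|\cdot\|_X$ dominates the norm $\|\cdot\|_*$ obtained by setting $V_i=0$ and restricting to $E_x,E_z>T$. On the three-dimensional space of invariants, all these norms are uniformly equivalent. Choose $X_0$ at which the collision form is at most its average over the core. Applying the triangle inequality in $\|\cdot\|_*$ to $\iota_X-\iota_{X_0}$ gives

$$\|\phi-\iota_{X_0}\|_X\le\text{const}\times\left(\|\phi-\iota_X\|_X+\|\phi-\iota_{X_0}\|_{X_0}\right).$$

We square this and integrate over the core. The fraction of oscillation phases that lie in the core is at least a constant times $(1+\varepsilon/T)^{-1}$. We obtain Eq. (10) for the channel, with exponent $-3/2$ in place of $-1/2$. Thus $|g|_-$ is again finite for every $g$ of polynomial growth orthogonal to the invariants, and $\ell_1<\infty$.

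**Bound.** Let $J=\int dy/N$, so that $\int y^2dy/N=w^2J/2$. For any function $g$ of $(p,E_x,E_z)$,

$$D(g/N)=-\frac{2y}{w^2N}\,(v+Y)g .$$

We repeat Sec. I with $\theta'=-1/(NJ)$ and $o=Ip/N$. This gives Eqs. (S1) and (S2) with

$$G_F=\kappa_1/J,\qquad R_S=2\eta_1J/w^2,$$

and proves Eq. (6).

**Sharpness.** Take $o=Ig_o/N$, with $g_o$ odd, $\langle vg_o\rangle=0$ and $\langle v(\varepsilon-\mu)g_o\rangle=T$. As in Sec. III, we choose $g_o$ smooth and compactly supported up to a multiple of $p$. Then

$$T/G_T\le J\left[\,|g_o|_+^2+O(w^{-2})\right],\qquad\inf|g_o|_+^2=T/\kappa_1 .$$

At $\Delta T=0$, take $F=M(y)+B(y)g_e$. Here $g_e$ is even, smooth and compactly supported, with $\langle\varpi g_e\rangle=1$, and

$$B=\frac{\Delta\mu\,y}{NJ},\qquad M'=-B'\langle pvg_e\rangle-\frac{2y}{w^2}B,\qquad M(\mp\infty)=\pm\frac{\Delta\mu}2 .$$

The two limits of $M$ are consistent because $\int(2y/w^2)B\,dy=\Delta\mu$. Gaussian decay makes $F-\Phi$ square integrable. We find

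$$DF=B'\left(vg_e-v\langle pvg_e\rangle\right)-\frac{2y}{w^2}B\left(Yg_e+v\right).$$

Both brackets are odd, and both are orthogonal to $p$ by Eq. (S5). Hence $\|DF\|_-^2=O(\Delta\mu^2/J)$, and

$$G\le\frac{w^2}{2J}\left[\,|g_e|_+^2+O(w^{-2})\right],\qquad\inf|g_e|_+^2=1/\eta_1 .$$

The two bounds give $\liminf w^2L\ge2\ell_1^2$, which completes the proof of Result 4. ∎

### V. Magnification of a contact

Use the coordinates $\mathbf r/\gamma$, with $\chi$ magnified along with the contact. Then $D$ and $j$ acquire a factor $1/\gamma$, the inner product acquires a factor $\gamma^3$, and $A$ is unchanged. The first identity in Eq. (11) becomes

$$\mathcal P_\gamma=\gamma^3\min_e\left\{(e,Ae)+\gamma^{-2}\big(j-De,\,A^{-1}(j-De)\big)\right\}.$$

For every bias, $\mathcal P_\gamma/\gamma^3$ is therefore nonincreasing and $\mathcal P_\gamma/\gamma$ is nondecreasing.

Setting $\Delta T=0$ shows that $G/\gamma^3$ is nonincreasing. Minimizing over $\Delta\mu$ shows that $G_T/\gamma$ is nondecreasing. Thus $\gamma^2L=(G_T/\gamma)/(TG/\gamma^3)$ is nondecreasing. For the optical contact the prefactor $\gamma^3$ is replaced by $\gamma$, with the same conclusion. ∎
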